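\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Flat free boundaries in the Stefan problem]{A short proof of the flatness theorem for the one-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that flat free boundaries of nondegenerate viscosity solutions to the one-phase Stefan problem are smooth. The main step is a direct local derivation of the heat balance from the viscosity inequalities. Only classical linear theory is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the regularity of the free boundary for nonnegative solutions of the one-phase Stefan problem
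\begin{equation}\label{SP}
\begin{cases}
u_t=\Delta u &\text{in } \Omega:=\{u>0\},\\
u_t=|\nabla u|^2 &\text{on } \p\Omega.
\end{cases}
\end{equation}
One may think of $\Omega\subset\R^n\times\R$ as a region of water at temperature $u$, in contact with melting ice at temperature zero.

Corners of the free boundary can persist for some time, so smoothness requires further hypotheses. For viscosity solutions of two-phase problems, Athanasopoulos, Caffarelli and Salsa treated nondegenerate Lipschitz free boundaries in \cite{ACS1} and flat ones in \cite{ACS2}. De Silva, Forcillo and Savin \cite{DFS} proved a flatness theorem for \eqref{SP} by improvement of flatness. They use a multi-valued hodograph transform, and they develop a Harnack inequality, Schauder estimates and an existence theory for a linear problem with a dynamic boundary condition. Their method has been extended to inhomogeneous and fully nonlinear equations in \cite{FFGJ,FGJ,W}.

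There is an older theory for weak solutions. Duvaut \cite{Du} observed that their time integral solves an obstacle problem, whose free boundary was studied by Caffarelli \cite{C1} and by Kinderlehrer and Nirenberg \cite{KN}. Kim and Mellet \cite{KM} and Kim and Po\v z\'ar \cite{KP} showed that weak and viscosity solutions of suitable initial-boundary value problems coincide. Their proofs rest on the well-posedness of the weak problem and on a comparison principle between viscosity solutions, which goes back to Kim \cite{K}.

Here we prove the main theorem of \cite{DFS} by passing directly from the viscosity formulation to the obstacle problem. None of the results above is assumed.

We write $\nabla$, $\nabla^2$ and $\Delta$ for derivatives in $x$, and set
$$H:=\Delta-\p_t,\qquad \Omega_t:=\{u(\cdot,t)>0\},\qquad P_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0],$$
with $P_r:=P_r(0,0)$. Solutions are understood in the viscosity sense, as in \cite{DFS}. A \emph{strict supersolution} is a $C^2$ function $\varphi$ with $\nabla\varphi\ne0$ such that
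$$\varphi_t>\Delta\varphi\quad\text{in }\{\varphi>0\},\qquad \varphi_t>|\nabla\varphi|^2\quad\text{on }\{\varphi=0\}.$$
Reversing the two inequalities defines a \emph{strict subsolution}. A \emph{solution} in a cylinder $B\times(a,b]$ is a continuous function $u\ge0$, caloric in $\Omega$, with the following property. If a strict supersolution (resp.\ subsolution) $\varphi$ vanishes at a point $Y\in\p\Omega$, then there is no cylinder $P_r(Y)$ in which $u\le\varphi^+$ (resp.\ $u\ge\varphi^+$). The sets $\p\Omega$ and $\overline\Omega$ are taken in space-time, relative to $B\times(a,b]$.

We say that $\p\Omega_t$ is \emph{$\eps$-flat in $B_\lambda$} if, for some affine function $\ell$ with $|\nabla\ell|=1$,
\begin{equation}\label{flat}
\{\ell>\eps\lambda\}\subset\Omega_t\subset\{\ell>-\eps\lambda\}\qquad\text{in }B_\lambda.
\end{equation}
Throughout, $K\ge1$ is fixed. Positive constants that depend only on $n$ and $K$ are called universal, and $c$, $C$ denote such constants. The result is \cite[Theorem 1.1]{DFS}, together with the uniform estimate obtained there.

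\begin{thm}\label{Main}
Let $0<\lambda\le1$, and let $u$ be a solution in $B_\lambda\times(-K^{-1}\lambda,0]$ with
$$u\le K\lambda,\qquad \sup_{B_{3\lambda/4}}u(\cdot,t)\ge K^{-1}\lambda\quad\text{for each }t.$$
There is a universal $\eps_0$ such that, if every $\p\Omega_t$ is $\eps_0$-flat in $B_\lambda$, then in $B_{\lambda/2}\times[-(2K)^{-1}\lambda,0]$ the free boundary is a $C^\infty$ hypersurface and $u$ is $C^\infty$ up to it.

Moreover, for each free boundary point $(x_1,t_1)$ in this set, $\p\Omega_{t_1}\cap B_{c\lambda}(x_1)$ is the graph of a function $f$ with $|\nabla f|\le1$ and $[\nabla f]_{C^\alpha}\le C\lambda^{-\alpha}$, where $\alpha$ is universal.
\end{thm}

The lower bound on $u$ is used only to show that a ball of radius $c\lambda$ around a free boundary point was frozen at some earlier time. We then apply the following statement.

\begin{thm}\label{Main2}
Let $u\le K$ be a solution in $B_r\times(-\infty,0]$ which vanishes for $t\le-T$, for some $T>0$. There is a universal $\eps_1$ such that, if
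$$\{x_n>\eps_1r\}\subset\Omega_0\subset\{x_n>-\eps_1r\}\qquad\text{in }B_r,$$
then in $P_{cr}$ we have $\Omega=\{x_n>f(x',t)\}$ with $f\in C^\infty$, and $u\in C^\infty(\overline\Omega)$. Moreover $|\nabla f|\le1$ and $[\nabla f(\cdot,t)]_{C^\alpha}\le Cr^{-\alpha}$, with $\alpha$ universal.
\end{thm}

Theorem \ref{Main2} is invariant under parabolic scaling, and its constants do not depend on $T$. For this reason the competition between the parabolic and hyperbolic scalings, a main difficulty in \cite{ACS2,DFS}, does not arise.

Both theorems rely on the heat balance
$$\p_t\chi_{\overline\Omega}\le\Delta u-u_t\le\p_t\chi_\Omega,$$
which we prove locally for every solution. We take the inf- and sup-convolutions of $u$ with a kernel that vanishes on a ball and is quadratic outside it, and we average over the radius of the ball. To our knowledge this argument is new. Convolutions over space-time balls, and the exclusion of horizontal tangent planes by a barrier, are familiar from \cite{ACS1,K,KP}. For equations without a free boundary, convolutions were used to pass from viscosity to weak solutions by Ishii \cite{I} and by Julin and Juutinen \cite{JJ}.

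The ideas in our treatment of the obstacle problem are known, and we include the proofs. The maximum principle argument of Lemma \ref{max} is found in \cite{C2,CPS}. The use of quotients of derivatives is due to Athanasopoulos and Caffarelli \cite{AC}, and we control their oscillation by an almost positivity argument like that of De Silva and Savin \cite{DS}. The partial Legendre transform is from \cite{KN}. Our approach depends on the divergence structure of \eqref{SP} and on the presence of a single phase, so it does not cover the more general problems of \cite{ACS2,W}.

In Section 2 we state the heat balance and reduce Theorem \ref{Main} to Theorem \ref{Main2}. Section 3 contains the proof of Theorem \ref{Main2}, and Section 4 that of the heat balance. Three elementary facts about viscosity solutions are verified in Section 5.

\section{From flat free boundaries to moving free boundaries}

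In this section we derive Theorem \ref{Main} from Theorem \ref{Main2}. Note that a solution $u$ is subcaloric, because it is continuous, nonnegative, and caloric where positive. Note also that $u(rx,r^2t)$ is again a solution.

We need two general results. The first is standard, and is proved from the definition in Section 5.

\begin{lem}\label{basic}
Let $u$ be a solution in $B\times(a,b]$.

a) Let $\varphi$ be $C^2$ near $Y\in\p\Omega$, with $\varphi(Y)=0$ and $\nabla\varphi(Y)\ne0$. If $u\le\varphi^+$ in some $P_r(Y)$, then $\varphi_t\le|\nabla\varphi|^2$ at $Y$. If $u\ge\varphi^+$ in some $P_r(Y)$, then $\varphi_t\ge|\nabla\varphi|^2$ at $Y$.

b) The sets $\Omega_t$ are nondecreasing in $t$.

c) Suppose that $u\le\eta$ in $\overline{B_r(x_0)}\times[t_0,t_0+T]\subset B\times(a,b]$, and that $u(\cdot,t_0)=0$ in $B_r(x_0)$. If $32n\eta T<r^2$, then $u=0$ in $B_{r/4}(x_0)\times[t_0,t_0+T]$.
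\end{lem}

Parts b) and c) imply that
\begin{equation}\label{nojump}
u(\cdot,t_0)=0\ \text{ near }x_0\quad\Longrightarrow\quad(x_0,t_0)\notin\overline\Omega.
\end{equation}
The second result is proved in Section 4.

\begin{prop}[Heat balance]\label{bal}
In the interior of its domain, every solution satisfies
$$\p_t\chi_{\overline\Omega}\le Hu\le\p_t\chi_\Omega$$
in the sense of distributions.
\end{prop}

\begin{proof}[Proof of Theorem $\ref{Main}$]
We replace $u$ by $u(\lambda x,\lambda^2t)$, which is a solution in $B_1\times(-(K\lambda)^{-1},0]$ with $u\le K\lambda\le K$. Fix $(x_1,t_1)\in\p\Omega$ with $|x_1|<1/2$ and $t_1\ge-(2K\lambda)^{-1}$, and set
$$t_0:=t_1-(4K\lambda)^{-1}.$$
For $i=0,1$, let $\ell_i$ be the affine function given by the flatness of $\p\Omega_{t_i}$ in $B_1$, and let $\nu_i:=\nabla\ell_i$. By \eqref{flat} and \eqref{nojump} we have $|\ell_1(x_1)|\le\eps_0$.

\medskip

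{\bf Step 1 - A definite volume melts.} We show that
\begin{equation}\label{vol}
|\Omega_{t_1}\setminus\Omega_{t_0}|\ge c.
\end{equation}
Let $I\subset(t_0,t_1)$ be an open interval of length $(4K)^{-1}$. In $B_1\times I$ the function $v:=u/\lambda$ is subcaloric, and
$$0\le v\le K,\qquad \sup_{B_{3/4}}v(\cdot,t)\ge K^{-1}.$$
If $\eps_0\le1/20$, then $v$ vanishes in $B_{1/10}(x_1-\nu_1/5)\times I$, by Lemma \ref{basic} b).

These properties force the measure $Hv$ to have mass at least $c$ in $B_1\times I$. Otherwise, after translations in time, a sequence $v_j$ of such functions would converge weakly-$*$ in $L^\infty$ to a caloric function that vanishes on a fixed ball for all $t\in I$. The limit is zero by analyticity in $x$. Since $v_j\ge0$, we get $v_j\to0$ in $L^1$. The local maximum principle for subcaloric functions makes the convergence locally uniform, which contradicts the lower bound on $v_j$.

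The interval $(t_0,t_1)$ contains at least $(2\lambda)^{-1}$ disjoint intervals $I$. Hence $Hu$ has mass at least $c$ in $B_1\times(t_0,t_1)$, and \eqref{vol} follows from $Hu\le\p_t\chi_\Omega$.

\medskip

{\bf Step 2 - A ball around $x_1$ was frozen.} We claim that $\ell_0(x_1)<-\rho$ for a small universal $\rho$, provided that $\eps_0\le\rho/2$.

Suppose that $\ell_0(x_1)\ge-\rho$, and let $\theta:=|\nu_0-\nu_1|$. If $\theta>16\rho$, then at the point $x_1+(\nu_0-\nu_1)/(4\theta)$ we have
$$\ell_0\ge-\rho+\theta/8>\rho,\qquad \ell_1\le\rho-\theta/8<-\rho,$$
which contradicts $\Omega_{t_0}\subset\Omega_{t_1}$. Thus $\theta\le16\rho$, and $\ell_1-\ell_0\le26\rho$ in $B_1$. It follows that $\Omega_{t_1}\setminus\Omega_{t_0}\subset\{|\ell_1|\le27\rho\}$. For small $\rho$ this contradicts \eqref{vol}, and the claim holds.

Consequently $u=0$ in $B_r(x_1)$ for $t\le t_0$, where $r:=\rho/2$. Extending $u$ by zero, we obtain a solution in $B_r(x_1)\times(-\infty,0]$.

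\medskip

{\bf Step 3 - Conclusion.} Take $t_2=0$ if $t_1=0$, and otherwise take $t_2$ slightly larger than $t_1$. By \eqref{nojump} and Lemma \ref{basic} b),
$$\{\ell_1>\eps_0\}\subset\Omega_{t_2}\subset\{\ell_1>-2\eps_0\}\qquad\text{in }B_r(x_1).$$
If $3\eps_0\le\eps_1r$, then Theorem \ref{Main2} applies at $(x_1,t_2)$ with $e_n=\nu_1$. It gives all the assertions in $P_{cr}(x_1,t_2)$, which is a neighborhood of $(x_1,t_1)$ in $\{t\le0\}$.
\end{proof}

\section{The obstacle problem}

In this section we prove Theorem \ref{Main2}. By scaling we may take $r=1$.

\subsection{The Duvaut transform}
Define
$$w(x,t):=\int_{-\infty}^tu(x,s)\,ds.$$
Then $w_t=u\ge0$, and $\{w>0\}=\Omega$ by Lemma \ref{basic} b). Integrating Proposition \ref{bal} in time gives $\chi_{\overline\Omega}\le Hw\le\chi_\Omega$, since all three terms vanish for $t<-T$. Therefore
\begin{equation}\label{obs}
Hw=\chi_\Omega,\qquad\text{that is,}\qquad \Delta w(\cdot,t)=(1+u)\chi_{\Omega_t}.
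\end{equation}
The second identity holds for every $t\le0$, because both sides are left continuous in $t$ as distributions in $x$.

In particular $0\le\Delta w\le1+K$. Thus $w(\cdot,t)$ is bounded in $C^{1,1/2}_{loc}$ uniformly in $t$, and $\nabla w$ is continuous in $(x,t)$. The Harnack inequality and the gradient estimate for the Poisson equation, applied in $B_{4|x-y|}(y)$, give
\begin{equation}\label{growth}
w(x,t)\le C|x-y|^2,\qquad|\nabla w(x,t)|\le C|x-y|\qquad\text{if }w(y,t)=0,
\end{equation}
for $|y|\le1/2$ and $|x-y|\le1/8$. Both \eqref{obs} and \eqref{growth} are preserved by the rescalings $s^{-2}w(sx,s^2t)$.

Let $\mathcal V$ be the vector space of continuous functions that are caloric in $\Omega$ and vanish outside $\Omega$. It contains $w_n$ and the components of
$$D'w:=(w_1,\dots,w_{n-1},w_t),$$
where subscripts denote derivatives. Set $c_0:=(2n+1)^{-1}$.

\begin{lem}\label{max}
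If $g\in\mathcal V$ and $g\ge w-c_0s^2$ in $\overline{P_s(X_0)}$, then $g(X_0)\ge w(X_0)$.
\end{lem}

\begin{proof}
Write $X_0=(x_0,t_0)$. The function $g-w+c_0(|x-x_0|^2+t_0-t)$ is caloric in $\Omega\cap P_s(X_0)$. It is nonnegative in $P_s(X_0)\setminus\Omega$ and on the parabolic boundary of $P_s(X_0)$. By the maximum principle it is nonnegative at $X_0$.
\end{proof}

Taking $g=0$, and using $w_t\ge0$ and continuity, we obtain
\begin{equation}\label{nondeg}
\sup_{B_s(x_0)}w(\cdot,t_0)\ge c_0s^2\qquad\text{if }(x_0,t_0)\in\overline\Omega.
\end{equation}

\subsection{Proof of Theorem \ref{Main2}}
There are four steps. In the last one we use two classical local estimates for linear equations, see \cite[Chapter IV]{L}.

\begin{enumerate}
\item[(S1)] Let $f$ be $C^1$ in $(x',t)$, with H\"older continuous derivatives. If $g$ is caloric in $\{x_n>f\}$ and vanishes continuously on the graph of $f$, then $g$ and $\nabla g$ are H\"older continuous up to the graph.
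\item[(S2)] Let $g$ be a classical solution of a uniformly parabolic equation $g_t=a_{ij}g_{ij}$ in $P_1\cap\{x_n>0\}$, with $g=0$ on $\{x_n=0\}$. Suppose that $a_{ij}$ lies in the parabolic H\"older space $C^{k,\beta}$, with $k\ge0$ and $0<\beta<1$. Then the $C^{k+2,\beta}$ norm of $g$ in $P_{1/2}\cap\{x_n\ge0\}$ is at most a multiple of $\|g\|_{L^\infty}$. The factor depends only on $n$, $k$, $\beta$, the ellipticity and $\|a_{ij}\|_{C^{k,\beta}}$.
\end{enumerate}

\medskip

{\bf Step 1 - Approximation by a half-space solution.} Let
$$\sigma:=\eps_1^{1/2},\qquad \tilde w(x,t):=\sigma^{-2}w(\sigma x,\sigma^2t),\qquad q(x):=\tfrac12(x_n^+)^2.$$
We claim that, for a small universal $\eps_1$,
\begin{equation}\label{close}
|\tilde w-q|+|\nabla\tilde w-\nabla q|+|\tilde w_t|\le c_0/12\qquad\text{in }P_2.
\end{equation}

The subcaloric function $u\le K$ vanishes in $\{x_n\le-\eps_1\}$ for all $t\le0$. Comparison with a caloric function in a half cylinder gives $u\le C(x_n+\eps_1)^+$ in $P_{1/2}$. Together with \eqref{growth} for $y=-\eps_1e_n$, this yields
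$$0\le\tilde w_t\le C\sigma,\qquad0\le\tilde w\le C,\qquad0\le\Delta\tilde w\le C\qquad\text{in }P_3.$$
Consider any sequence of solutions with $\sigma\to0$, and any times $t_j\in[-4,0]$. Along a subsequence, $\tilde w(\cdot,t_j)$ and $\tilde w(\cdot,0)$ converge in $C^1_{loc}(B_3)$ to the same limit $\bar w$. By \eqref{obs} and the flatness at time $0$, we have $\Delta\bar w=\chi_{\{x_n>0\}}$, and $\bar w=0$ in $\{x_n<0\}$. So $\bar w-q$ is harmonic and vanishes in a half ball. Hence $\bar w=q$, and \eqref{close} follows.

We fix such an $\eps_1$, with $\sigma\le1/100$, and from now on we write $w$ for $\tilde w$. We rescale $u$ and $\Omega$ accordingly.

\medskip

{\bf Step 2 - Lipschitz regularity.} For $\xi\in\R^n$ with $|\xi|\le10$, let $g:=w_n+\xi\cdot D'w$, which belongs to $\mathcal V$. Since $x_n^+\ge q$ in $B_2$, \eqref{close} gives $g\ge w-c_0$ in $P_2$. By Lemma \ref{max} we have $g\ge w$ in $P_1$, that is,
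\begin{equation}\label{cone}
w_n\ge w+10\,|D'w|\qquad\text{in }P_1.
\end{equation}
Thus $w$ is monotone in a cone of space-time directions around $e_n$. Since $\p\Omega_0$ meets the $x_n$ axis within distance $\sigma$ of the origin, we conclude that
$$\Omega=\{x_n>f(x',t)\}\qquad\text{in }P_{1/2},$$
where $|f|\le1/10$ and $f$ has Lipschitz constant at most $1/10$ in $(x',t)$. Also $w_n>0$ in $\Omega\cap P_1$.

\medskip

{\bf Step 3 - $C^{1,\alpha}$ regularity.} Let $X_0\in\p\Omega\cap P_{1/4}$ and $s\le1/4$.

\smallskip

{\it Claim.} If $g\in\mathcal V$ and $0\le g\le w_n$ in $P_s(X_0)$, then one of the functions $g$, $w_n-g$ is at least $c\,w_n$ throughout $P_{s/4}(X_0)$.

\smallskip

We translate and rescale so that $P_s(X_0)$ becomes $P_1$. Then $f(0,0)=0$, and the Lipschitz constant of $f$ is still at most $1/10$. With $z:=x_n-f(x',t)$, we have from \eqref{growth} and \eqref{cone} that
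$$w\le Cz^2,\qquad|\nabla w|\le2w_n\le Cz\qquad\text{in }\Omega\cap P_1.$$
Apply \eqref{nondeg}, with radius $1/4$, at the free boundary point with $x'=0$ and $t=-1/2$. By the mean value theorem there is a point $Y\in B_{1/2}\times\{-1/2\}$ with $w_n(Y)\ge c_0/8$, and hence with $z(Y)\ge c$. After exchanging $g$ and $w_n-g$ if necessary, we have $g(Y)\ge c_0/16$. The interior Harnack inequality, applied along a chain of cylinders in the Lipschitz domain $\Omega\cap P_1$, gives for each $\eta>0$
$$g\ge c(\eta)>0\qquad\text{in }P_{1/2}\cap\{z\ge\eta\}.$$
We now choose universal constants $\eta$, $M$, $\theta$, in this order, such that in $P_{1/2}$
$$w\le c_0/32\ \text{ where }z\le\eta,\qquad Mg\ge w\ \text{ where }z\ge\eta,\qquad\theta w_n\le c_0/32.$$
Then $Mg-\theta w_n\ge w-c_0/16$ in $P_{1/2}$. Lemma \ref{max}, with radius $1/4$, gives $Mg\ge\theta w_n$ in $P_{1/4}$. This proves the claim.

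\smallskip

If $g$ is a component of $D'w$ and $aw_n\le g\le bw_n$ in $P_s(X_0)$ with $a<b$, then the claim applies to $(g-aw_n)/(b-a)$. Starting from \eqref{cone} and iterating, we find a universal $\alpha\in(0,1)$ such that
$$\operatorname*{osc}_{\Omega\cap P_s(X_0)}\frac{D'w}{w_n}\le Cs^\alpha\qquad\text{for all }X_0\in\p\Omega\cap P_{1/4},\quad s\le1/4.$$
Hence, for $|x'|<1/8$ and $-1/64<t\le0$, the quotient $-D'w/w_n$ has a limit $G(x',t)$ as $x_n\downarrow f(x',t)$, and
$$|G(x',t)-G(y',\tau)|\le C\big(|x'-y'|+|t-\tau|^{1/2}\big)^\alpha.$$
For small $\kappa>0$, the level set $\{w=\kappa\}$ is a $C^1$ graph $x_n=f_\kappa(x',t)$, on which $D'f_\kappa=-D'w/w_n$. As $\kappa\to0$, we have $f_\kappa\to f$ and $D'f_\kappa\to G$ pointwise and boundedly. Therefore $D'f=G$. This proves the estimates in the theorem, with $c=\sigma/8$.

\medskip

{\bf Step 4 - Smoothness.} By (S1) applied to the first derivatives of $w$, the functions $\nabla w$, $\nabla^2w$ and $w_t$ are H\"older continuous up to $\p\Omega$. On $\p\Omega$ we have $\nabla w=0$ and, as a limit from $\Omega$, $\Delta w=1$. So $\nabla^2w=\nu\otimes\nu$ there, where $\nu$ is the spatial unit normal. In particular $w_{nn}\ge1/2$ in $\overline\Omega$ near any free boundary point.

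Near such a point, the change of variables $y:=(x',w_n(x,t))$ maps $\overline\Omega$ onto a relatively open subset of $\{y_n\ge0,\ t\le0\}$, and its inverse is H\"older continuous. The function $v(y,t):=x_ny_n-w(x,t)$ vanishes on $\{y_n=0\}$, and for $i,j<n$
$$v_n=x_n,\qquad v_i=-w_i,\qquad v_t=-w_t,$$
$$w_{nn}=\frac1{v_{nn}},\qquad w_{in}=-\frac{v_{in}}{v_{nn}},\qquad w_{ij}=-v_{ij}+\frac{v_{in}v_{jn}}{v_{nn}}.$$
Thus $v$ belongs to a parabolic space $C^{2,\beta}$ up to $\{y_n=0\}$, and $Hw=1$ becomes
\begin{equation}\label{leg}
v_t=1+\sum_{i<n}v_{ii}-\frac{1+\sum_{i<n}v_{in}^2}{v_{nn}}.
\end{equation}
The right hand side is a smooth function of $\nabla^2v$ on the convex set $\{v_{nn}>0\}$. It is elliptic, since its linearization has the symbol
$$\sum_{i<n}\Big(\xi_i-\frac{v_{in}}{v_{nn}}\xi_n\Big)^2+\frac{\xi_n^2}{v_{nn}^2}.$$

Suppose that $v\in C^{k,\beta}$ locally, with $k\ge2$. The backward difference quotients of $v$ in $t$ and in $y_i$, $i<n$, are bounded and vanish on $\{y_n=0\}$. They solve linear uniformly parabolic equations whose coefficients are bounded in $C^{k-2,\beta}$. By (S2) we get $v_t,v_i\in C^{k,\beta}$. Solving \eqref{leg} for $v_{nn}$ then gives $v_{nn}\in C^{k-1,\beta}$, so $v\in C^{k+1,\beta}$.

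By induction $v$ is smooth. Hence so are $f(x',t)=v_n(x',0,t)$, the change of variables, and $u=-v_t$. \qed

\section{The heat balance}

In this section we prove Proposition \ref{bal}, using only Lemma \ref{basic}.

The idea can be seen on the front $u=a(x_n+at)^+$, which satisfies the free boundary condition. The Laplacian of $\min_y\{u(y,t)+|x-y|^2/(2h)\}$ equals $1/h$ in a layer of width $ah$, and vanishes elsewhere. This layer takes time $h$ to cross a given point, so each point absorbs one unit of heat. For a general solution, the viscosity inequalities bound the width of the corresponding layer.

We begin with a form of Kato's inequality.

\begin{lem}\label{kato}
Let $Z\ge0$ be Lipschitz, and let $\mu$ be a signed Radon measure, in an open subset of $\R^{n+1}$. If $HZ\ge\mu$ in $\{Z>0\}$, then $HZ\ge\chi_{\{Z>0\}}\,\mu$ in the whole set.
\end{lem}

\begin{proof}
Let $\zeta\ge0$ be a test function. Let $G$ be smooth, convex and zero near $0$, with $0\le G'\le1$. The Lipschitz function $\zeta G'(Z)$ has compact support in $\{Z>0\}$, so we may test the hypothesis with it. Dropping the term $-\zeta G''(Z)|\nabla Z|^2\le0$, we get
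$$\int\zeta\,G'(Z)\,d\mu\le-\int\big(\nabla G(Z)\cdot\nabla\zeta+\zeta\,\p_tG(Z)\big)=\int G(Z)(\Delta\zeta+\zeta_t).$$
Now let $G'\to\chi_{(0,\infty)}$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{bal}$]
Here $X,Y$ denote points of $\R^{n+1}$, distances are Euclidean, and $D:=(\nabla,\p_t)$.

Fix a test function $\zeta\ge0$ supported in an open set $U$. We choose $U$ and a compact set $E$ in the interior of the domain such that $E$ contains the $4\rho$-neighborhood of $U$ for all small $\rho$. Let $L:=\max_Eu$, and let $\omega$ be a modulus of continuity of $u$ on $E$. We may assume that $E$ meets both $\Omega$ and its complement, as otherwise all three distributions vanish in $U$.

Choose a continuous $\phi\ge0$ supported in $[\rho,2\rho]$ with $\int\phi=1$, and let $\Phi(s):=\int_0^s\phi$. For $r\in[\rho,2\rho]$ and $h>0$ set
$$k(s):=\frac{((s-r)^+)^2}{2h},\qquad m:=h^{3/4},\qquad\delta:=m+\sqrt{2Lh}.$$
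We take $h$ so small that $\delta<\rho$. We shall integrate against $\phi(r)\,dr$, then let $h\to0$, and finally let $\rho\to0$.

Let $d$ be the distance to the compact set $A$, where $A:=E\setminus\Omega$ in Step 1 and $A:=E\cap\overline\Omega$ in Step 2. Since $d^2-|X|^2$ is concave, $Hd$ is a Radon measure in $\{d>0\}$. In particular it has finite total variation in $U\cap\{d\ge\rho\}$. By the chain rule,
$$H(k(d))=k''(d)|\nabla d|^2+k'(d)\,Hd,$$
and both terms are concentrated on $\{d>r\}$.

If $X\in U$ and $0<d(X)<3\rho$, then any nearest point $X^*\in A$ is a free boundary point in the interior of $E$. If moreover $d$ is differentiable at $X$, as it is almost everywhere, then $|Dd(X)|=1$ and $X^*=X-d(X)Dd(X)$.

\medskip

{\bf Step 1 - The upper bound.} Let $A=E\setminus\Omega$. By Lemma \ref{basic} b), a point $X^*$ stays in $A$ when it is moved slightly backward in time. Hence $d_t\ge0$ a.e.\ in $U\cap\{0<d<3\rho\}$. In $U$ we define the Lipschitz functions
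$$v(X):=\min_{Y\in E}\big\{u(Y)+k(|X-Y|)\big\},\qquad Z:=k(d)-v\ge0.$$
Since $v\le u\le L$, every minimizer $Y$ satisfies $|X-Y|\le r+\delta$. Thus
\begin{equation}\label{vu}
|v-u|\le\omega(3\rho).
\end{equation}
If $Z(X)>0$, then $Y\in\Omega$, and the caloric function $u(\cdot+Y-X)+k(|X-Y|)$ touches $v$ from above at $X$. So $v$ is supercaloric in $\{Z>0\}$. Lemma \ref{kato} with $\mu=H(k(d))$ gives
\begin{equation}\label{up}
Hv\le\chi_{\{Z=0\}}\big(k''(d)|\nabla d|^2+k'(d)\,Hd\big).
\end{equation}

Suppose that $Z(X)=0$ and $d=d(X)>r$. Then $k(d)=v(X)\le L$, so $d\le r+\delta$. Taking for $Y$ the point of the segment $[X,X^*]$ at distance $r$ from $X$, we improve this bound to $k(d)\le u(Y)\le\omega(\delta)$. Since $k'(d)=-\p_rk(d)$, it follows that at every point of $U$
\begin{equation}\label{err1}
0\le\int\chi_{\{Z=0\}}\,k'(d)\,\phi(r)\,dr\le\omega(\delta)\max\phi.
\end{equation}

Suppose in addition that $d$ is differentiable at $X$, with $\nabla d\ne0$. Because $Z(X)=0$, the function $\varphi(Y):=k(d(X))-k(|X-Y|)$ lies below $u$ in $E$. It vanishes at $X^*$, and $D\varphi(X^*)=k'(d)Dd(X)$. Lemma \ref{basic} a) gives $d_t\ge k'(d)|\nabla d|^2$, that is,
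$$d-r\le h\,d_t/|\nabla d|^2.$$
Thus, for fixed $X$, the values of $r$ in question lie in a subinterval of $[d-\delta,d]$ of length at most $hd_t/|\nabla d|^2$. As $k''\le1/h$, we obtain a.e.\ in $U$
\begin{equation}\label{main1}
\int\chi_{\{Z=0\}}\,k''(d)|\nabla d|^2\,\phi(r)\,dr\le d_t\max_{[d-\delta,d]}\phi.
\end{equation}
This also holds where $\nabla d=0$, since the right hand side is nonnegative.

We test \eqref{up} with $\zeta$, integrate against $\phi(r)\,dr$, and let $h\to0$. The term containing $Hd$ tends to zero by \eqref{err1}. From \eqref{vu} and \eqref{main1} we get
$$\langle Hu,\zeta\rangle-C_\zeta\,\omega(3\rho)\le\int\zeta\,\phi(d)\,d_t=-\int\zeta_t\,\Phi(d),$$
where $C_\zeta:=\|\Delta\zeta+\zeta_t\|_{L^1}$. As $\rho\to0$ we have $\Phi(d)\to\chi_\Omega$ pointwise in $U$. Hence $Hu\le\p_t\chi_\Omega$.

\medskip

{\bf Step 2 - The lower bound.} Let $A=E\cap\overline\Omega$. To control the term containing $Hd$, we truncate the slope of $k$ and set $\tilde k(s):=k(s)-k(s-m)$. Then
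$$\tilde k=k\ \text{ on }[0,r+m],\qquad0\le\tilde k'\le m/h,\qquad\tilde k''=h^{-1}\chi_{(r,r+m)}.$$
In $U$ we now define
$$v(X):=\max_{Y\in A}\big\{u(Y)-k(|X-Y|)\big\},\qquad Z:=\big(v+\tilde k(d)\big)^+.$$
The choice $Y=X$, for $X\in\Omega$, shows that $Z\ge u$. If $Z(X)>0$ and $Y$ is a maximizer, then $d(X)\le|X-Y|$ gives
$$0<Z(X)\le u(Y)-k(|X-Y|-m).$$
Hence $Y\in\Omega$ and $d(X)\le|X-Y|\le r+\delta$. It follows that $|Z-u|\le\omega(3\rho)$ in $U$ and, as in Step 1, that $v$ is subcaloric in $\{Z>0\}$. By Lemma \ref{kato},
\begin{equation}\label{low}
HZ\ge\chi_{\{Z>0\}}\big(\tilde k''(d)|\nabla d|^2+\tilde k'(d)\,Hd\big).
\end{equation}
Only the values $r\in[d-\delta,d]$ contribute, so at every point of $U$
\begin{equation}\label{err2}
0\le\int\chi_{\{Z>0\}}\,\tilde k'(d)\,\phi(r)\,dr\le\frac{\delta m}h\max\phi=O(h^{1/4}).
\end{equation}

We claim that at each point $X\in U$ where $d$ is differentiable,
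\begin{equation}\label{main2}
\liminf_{h\to0}\int\chi_{\{Z>0\}}\,\tilde k''(d)|\nabla d|^2\,\phi(r)\,dr\ge-\phi(d)\,d_t.
\end{equation}
Since the left hand side is nonnegative, we may assume that $\rho<d<2\rho$ and $d_t<0$.

First, $\nabla d\ne0$. Otherwise $X^*=(x^*,t^*)$ is the top point of the ball $\{|Y-X|\le d\}$, in which $u=0$. For small $s$, this ball contains $B_s(x^*)\times\{t^*-s^2/d\}$. We apply Lemma \ref{basic} c) with radius $s$, $T=2s^2/d$ and $\eta=\omega(2s)$. For small $s$ it shows that $u=0$ near $X^*$, which contradicts $X^*\in\overline\Omega$.

Next, suppose that $0<d-r<m$ and $Z(X)=0$. Then $v(X)\le-k(d)$, so the function $\varphi(Y):=k(|X-Y|)-k(d(X))$ satisfies $u\le\varphi^+$ in $E$. It vanishes at $X^*$, and $D\varphi(X^*)=-k'(d)Dd(X)$. Lemma \ref{basic} a) gives
$$d-r\ge h\,|d_t|/|\nabla d|^2.$$
For small $h$ the right hand side is less than $m$. Then $Z(X)>0$ and $\tilde k''(d)=1/h$ for all $r$ with $0<d-r<h|d_t|/|\nabla d|^2$. This proves \eqref{main2}.

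We test \eqref{low} with $\zeta$, integrate against $\phi(r)\,dr$, and let $h\to0$. By \eqref{err2}, \eqref{main2} and Fatou's lemma,
$$\langle Hu,\zeta\rangle+C_\zeta\,\omega(3\rho)\ge-\int\zeta\,\phi(d)\,d_t=-\int\zeta_t\,\big(1-\Phi(d)\big).$$
As $\rho\to0$ we have $1-\Phi(d)\to\chi_{\overline\Omega}$ pointwise in $U$. Hence $Hu\ge\p_t\chi_{\overline\Omega}$.
\end{proof}

\section{Elementary properties of viscosity solutions}

In this section we supply the barrier arguments behind Lemma \ref{basic}.

\begin{proof}[Proof of Lemma $\ref{basic}$]
a) Suppose that $u\le\varphi^+$ in $P_r(Y)$, and that $\varphi_t>|\nabla\varphi|^2$ at $Y$. For $\kappa>0$ small and then $N$ large, $\tilde\varphi:=(1+\kappa)\varphi-N\varphi^2$ is a strict supersolution near $Y$. Since $\tilde\varphi^+\ge\varphi^+$ near $Y$, this contradicts the definition of a solution. For the other statement we use $(1-\kappa)\varphi+N\varphi^2$.

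\smallskip

b) Let $u(\cdot,t_0)>0$ on a closed ball $\overline{B'}\subset B$. Suppose that there is a first time $t^*>t_0$ at which $u$ vanishes at some $y\in\overline{B'}$. Then $(y,t^*)\in\p\Omega$.

Let $\psi>0$ be the first Dirichlet eigenfunction of $B'$, with eigenvalue $\Lambda$. It extends to a smooth radial function which is negative just outside $B'$, and $\nabla\psi\ne0$ on $\p B'$. For small $\kappa>0$, the maximum principle gives
$$u\ge\varphi:=\kappa e^{-\Lambda t}\psi\qquad\text{in }\overline{B'}\times[t_0,t^*].$$
Hence $y\in\p B'$, and $u\ge\varphi^+$ in a small cylinder $P_s(y,t^*)$. But $\varphi_t=0<|\nabla\varphi|^2$ at $(y,t^*)$, which contradicts a).

\smallskip

c) We may assume that $r=1$, $(x_0,t_0)=(0,0)$ and $\eta,T>0$. By b), $u=0$ in $B_1$ for $t\le0$. Set
$$R(t):=\frac12-\frac t{4T},\qquad\varphi:=2\eta\big(1-e^{-4n(|x|-R(t))}\big),$$
and let $S:=\{|x|=R(t),\ 0\le t\le T\}$. For $0\le t\le T$, we have $\Delta\varphi<0<\varphi_t$ where $|x|\ge1/4$, and $\varphi\ge\eta$ where $|x|=1$. On $S$,
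$$\varphi_t=2n\eta/T>(8n\eta)^2=|\nabla\varphi|^2.$$
Let $t^*$ be the first time at which $S$ meets $\overline\Omega$, or $t^*=T$ if there is none. Then $u=0$ on $S\cap\{t\le t^*\}$. Since $u$ is subcaloric, the maximum principle on each side of $S$ gives $u\le\varphi^+$ in $B_1$ for $t\le t^*$. By a), $S$ cannot meet $\overline\Omega$ at time $t^*$. Hence $t^*=T$, and $u=0$ in $B_{1/4}\times[0,T]$.
\end{proof}

\end{document}
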